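# A short proof that unification observations capture logarithmic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubert and Bagnol proved that observations in the unification algebra recognize exactly the languages in NL, and that isometric observations recognize exactly those in L. We give a short, complete proof that starts from Turing machines and follows a single invariant: whether a finite graph has a cycle. The only complexity result we cite is NL = coNL, used in the last line.

## 1. The theorem

We recall the definitions of [1].

*Terms* are built from variables, constants and a binary symbol $\bullet$, which associates to the right. A term without variables is *closed*. A *flow* is a pair $u\leftharpoonup v$ of terms with the same variables, taken up to renaming. For two flows written with disjoint variables, the product is
$$(u\leftharpoonup v)(u'\leftharpoonup v')=u\theta\leftharpoonup v'\theta,$$
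where $\theta$ is a most general unifier of $v$ and $u'$. It is undefined if there is no unifier. Put $(u\leftharpoonup v)^\dagger=v\leftharpoonup u$.

A *wiring* is a finite complex linear combination of flows. The product extends bilinearly, with undefined products counted as $0$, and $\dagger$ extends antilinearly. A wiring $F$ is

- *concrete* if it is a sum of distinct flows;
- *isometric* if it is concrete and $FF^\dagger F=F$;
- *nilpotent* if $F^r=0$ for some $r$.

Let $\Sigma$ be a finite set of constants containing a reserved marker $\star$. A *word* is a sequence $w=w_0w_1\cdots w_{m-1}$ over $\Sigma$ in which $\star$ occurs at position $0$ and nowhere else. Positions are taken in $\mathbb Z_m$. We identify the direction constants $\mathtt R,\mathtt L$ with $+1,-1$, and write $\bar d=-d$. Any distinct closed terms $t_0,\dots,t_{m-1}$ give a *representation* of $w$:
$$W=\sum_{p\in\mathbb Z_m,\ d=\pm1}(x\bullet w_{p+d}\bullet\bar d)\bullet(t_{p+d}\bullet y)\ \leftharpoonup\ (x\bullet w_p\bullet d)\bullet(t_p\bullet y).\tag{1}$$

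An *observation* $\phi$ is a concrete wiring whose flows have the form
$$(s'\bullet c'\bullet d')\bullet(x_{\pi(1)}\bullet\cdots\bullet x_{\pi(j)}\bullet y)\ \leftharpoonup\ (s\bullet c\bullet d)\bullet(x_1\bullet\cdots\bullet x_j\bullet y).\tag{2}$$
Here $s,s'$ are closed terms, $c,c'\in\Sigma$, $d,d'\in\{\pm1\}$, and $\pi$ permutes $\{1,\dots,j\}$. The number $j$ may depend on the flow. The language $\mathcal L(\phi)$ consists of the words $w$ for which $\phi W$ is nilpotent.

**Theorem (Aubert–Bagnol).**

1. *Nilpotency of $\phi W$ does not depend on the representation $W$ of $w$.*
2. *The languages of observations are exactly those in* NL.
3. *The languages of isometric observations are exactly those in* L.

## 2. Previous proofs and what is new

The theorem appeared in [1], following operator-algebraic work of Girard [6] and of Aubert and Seiller [4, 5]. Both [1] and its journal version [2] go through normative pairs of algebras, logspace term matching, and pointer machines. Aubert, Bagnol, Pistone and Seiller [3] made the upper bound more modular by reducing nilpotency to graph acyclicity, still using a separation lemma and logspace matching. Their observations form a larger class, so their completeness result does not give the one above.

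What is new here is the proof. It makes the following replacements.

| Task | Tools in [1] | Here |
|---|---|---|
| Independence of the representation | Automorphisms, unbounded tensor products, normative pairs | A map onto a finite graph (Lemma 2) |
| Upper bounds | Separating spaces, logspace matching | The same map |
| Completeness | Hartmanis's theorem on multi-head automata [7], a sketched conversion to pointer machines, their encoding | Four counters (Lemma 3) and one formula (Lemma 5) |
| Isometry | The Lange–McKenzie–Tapp theorem [11] | One transition rule (Lemma 4) |

The proof also covers a point that the sketch in [1] leaves implicit. Nilpotency means termination from *every* configuration, whereas the simulation theorems of [7, 11] concern runs from the initial one. The difference matters: an unreachable looping state does not change ordinary acceptance, but it destroys nilpotency. Each construction below controls the whole configuration graph.

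Several ingredients are classical, and we prove each in the form needed. The graph viewpoint is that of [3]. Encoding a tape by counters is due to Minsky [12]. Clocks made of heads, rejection by looping, and storing scanned letters in the state occur in [4, 5]. Lemma 4 uses the tree traversal of Sipser [14] and of [11], with forward and backward copies of the states as in [9, 10, 13].

We use no lemma of [1–3]. In particular, we do not need the auxiliary normativity theorem of [1], whose purpose there is to obtain part 1.

## 3. Independence and the upper bounds

Graphs are directed, and a loop counts as a cycle.

A flow $u\leftharpoonup v$ acts on closed terms as a nonempty partial injection: it sends $v\gamma$ to $u\gamma$ for each substitution $\gamma$ of closed terms for its variables. The flow $f^\dagger$ acts as the inverse of $f$. The closed unifiers of two terms are exactly the closed instances of their most general unifier. Hence **a product of flows is defined exactly when the composite of their actions is nonempty, and it then acts as that composite.**

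**Lemma 1.** *A concrete wiring $F=\sum_i f_i$ is isometric if and only if its flows have pairwise disjoint domains and pairwise disjoint ranges.*

*Proof.* The wiring $FF^\dagger F$ is the sum of the defined products $f_if_j^\dagger f_l$. Those with $i=j=l$ add up to $F$. Nothing cancels, so $F$ is isometric exactly when no other such product is defined.

If domains and ranges are disjoint, a defined product must have $i=j=l$. Conversely, let $i\ne j$. If the domains of $f_i$ and $f_j$ meet, then $f_if_j^\dagger f_j$ is defined. If their ranges meet, then $f_jf_j^\dagger f_i$ is defined. ∎

Fix an observation $\phi$. Choose a finite set $S$ containing all its terms $s,s'$, and an integer $k\ge1$ at least as large as every $j$ in its flows (2).

Let $\Gamma$ be the graph on closed terms with edges $u\to f(g(u))$, where $g$ is a flow of $W$ and $f$ is a flow of $\phi$. Let $G(\phi,w)$ be its induced subgraph on the terms
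$$(s\bullet c\bullet d)\bullet(t_{p_1}\bullet\cdots\bullet t_{p_k}\bullet\star),\qquad (s,c,d,p)\in S\times\Sigma\times\{\pm1\}\times\mathbb Z_m^k.$$
In the coordinates $(s,c,d,p)$, an edge consists of two operations.

- Provided $c=w_{p_1}$, replace $(c,d,p_1)$ by $(w_{p_1+d},\bar d,p_1+d)$.
- Rewrite $(s,c,d)$ and permute $p$ according to a flow of $\phi$.

**Lemma 2.** *The wiring $\phi W$ is nilpotent if and only if $G(\phi,w)$ is acyclic.*

*Proof.* Nothing cancels in the expansion of $(\phi W)^r$. So it is nonzero exactly when $\Gamma$ has a walk with $r$ edges. A cycle of $G(\phi,w)$ gives such walks for all $r$.

For the converse, we map $\Gamma$ to $G(\phi,w)$. Each endpoint of an edge of $\Gamma$ can be written uniquely as
$$(s\bullet c\bullet d)\bullet(u_1\bullet\cdots\bullet u_\ell\bullet z),$$
with $s\in S$, $c\in\Sigma$, $d=\pm1$ and $z$ a constant. Send it to $(s,c,d,p)$, where $p_i=h$ if $i\le\ell$ and $u_i=t_h$, and $p_i=0$ if there is no such $h$.

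In the second bracket, a flow (1) only changes $u_1$ from some $t_h$ to $t_{h+d}$. A flow (2) only permutes $u_1,\dots,u_j$, with $j\le\min(k,\ell)$. So the map sends edges to edges. If the finite graph $G(\phi,w)$ is acyclic, the walks of $\Gamma$ therefore have bounded length. ∎

The description of $G(\phi,w)$ in coordinates does not mention the terms $t_h$. **This proves part 1.**

For fixed $\phi$, the graph has $D=2|S||\Sigma|m^k$ vertices. A vertex can be stored, and its successors computed, in logarithmic space. There is a cycle exactly when there is a walk with $D$ edges. Guessing such a walk one vertex at a time shows that $\mathcal L(\phi)\in\mathrm{coNL}$.

If $\phi$ is isometric, every vertex has at most one successor, by Lemma 1. Following the walk from each vertex in turn for at most $D$ steps shows that $\mathcal L(\phi)\in\mathrm L$.

## 4. Completeness

An *automaton* $A$ with $k\ge1$ heads consists of a finite set $Q$ of states, a displacement map $\delta:Q\to\mathbb Z^k$, and a relation $\rho_a\subseteq Q\times Q$ for each $a\in\Sigma^k$. It has no initial or final state.

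In state $q$, it moves its heads by $\delta(q)$, reads the tuple $a$ of letters now under them, and changes state by $\rho_a$. Formally, write $w[p]=(w_{p_1},\dots,w_{p_k})$. The graph $A_w$ has vertex set $Q\times\mathbb Z_m^k$ and edges
$$(q,p)\to(q',p')\quad\text{whenever}\quad p'=p+\delta(q)\ \text{ and }\ (q,q')\in\rho_{w[p']}.$$
Call $A$ *deterministic* if every $\rho_a$ is a partial function, and *reversible* if every $\rho_a$ is a partial injection.

Any finite flowchart that moves heads, branches on letters, and uses variables with finitely many values is an automaton. A state records the current location and the variables. Halting is the absence of a transition.

### 4.1 From acceptance to cycles

**Lemma 3.** *For every logspace Turing machine $M$ there is an automaton $A$, deterministic if $M$ is, such that $A_w$ has a cycle if and only if $M$ accepts $w$.*

*Proof.* We may assume that $M$ has one work tape. On the cyclic input, $\star$ serves as both endmarkers, distinguished by the direction of the last move.

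*Replace the tape by counters.* Regard the work symbols as digits in a base $b\ge2$, with the blank as $0$. Keep the scanned symbol in the finite control. Store the tape on each side of it as an integer, with the least significant digit nearest the work head.

Moving the work head applies $x\mapsto bx+r$ to one integer, for a digit $r$, and divides the other by $b$ with remainder. Either operation takes $O(x+1)$ increments, decrements and zero tests on an operand $x$: empty it into a third counter at the appropriate rate, then transfer the result back.

This gives a program $P$ with one input head and three counters. Started with zero counters and its head on $\star$, it accepts exactly when $M$ does. The stored integers are polynomially bounded in $m$. So is the length of a shortest accepting run of $M$, since it repeats no configuration. Hence there is a constant $h\ge1$ such that, whenever $P$ accepts, it can do so in fewer than $B=hm^h$ instructions.

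*Add a clock and a reset.* Modify $P$ as follows.

- Add a fourth counter, the clock, incremented after each instruction of $P$.
- Confine all counters to $\{0,\dots,B-1\}$. An attempt to leave this range halts the program.
- Replace acceptance by a reset: decrement each counter until it is zero, move the input head until it reads $\star$, and jump to the start.

If $M$ accepts, a short accepting run causes no overflow. Followed by the reset, it can be repeated forever.

Conversely, consider an infinite run from an arbitrary configuration. The reset always terminates, and the clock prevents the run from staying outside the reset forever. So the run performs a complete reset and later enters another. The segment between the two is an accepting run of $P$ from its initial configuration. Thus the modified program has an infinite run exactly when $M$ accepts.

*Replace the counters by heads.* Write the value of each counter as
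$$p_1+p_2m+\cdots+p_hm^{h-1}+gm^h,\qquad 0\le p_i<m,\quad 0\le g<h.$$
Store the $p_i$ as head positions and $g$ in the finite control. Every choice of these digits represents a legal value, and every legal value has exactly one representation, also when $m=1$.

A digit $p_i$ is zero exactly when its head reads $\star$, which gives the zero test. To increment, move the lowest head right, and carry to the next digit if it arrives at $\star$. To decrement, move it left, and borrow if it was on $\star$. Halt if $g$ would leave its range.

These routines have no loops. So from any vertex, the resulting automaton either halts or reaches the start of an instruction, after which it simulates the modified program from some configuration. The finite graph $A_w$ therefore has an infinite walk, equivalently a cycle, exactly when $M$ accepts $w$. ∎

### 4.2 From determinism to reversibility

**Lemma 4.** *For every deterministic automaton $A$ there is a reversible automaton $A'$ such that, for every $w$, the graph $A'_w$ is acyclic if and only if $A_w$ is.*

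*Proof.* Give $A'$ two states $q^+,q^-$ for each $q\in Q$, with displacements $\delta(q)$ and $-\delta(q)$. For each $a\in\Sigma^k$ and $q\in Q$, list the states $r_1,\dots,r_j$ that $\rho_a$ sends to $q$. Let $\rho'_a$ map, entry by entry,
$$(q^-,r_1^+,\dots,r_j^+)\ \longmapsto\ (r_1^-,\dots,r_j^-,q^+).\tag{3}$$
For $j=0$ this means $q^-\mapsto q^+$. Since $\rho_a$ is a partial function, the lists for different $q$ are disjoint. So no state occurs twice on the left or twice on the right, and $A'$ is reversible.

Let $f$ be the partial successor function of $A_w$. For a vertex $x=(q,p)$, put
$$x^+=(q^+,p),\qquad x^-=(q^-,p+\delta(q)).$$
Each vertex of $A'_w$ has exactly one such name.

Take $y=(q,p)$ and $a=w[p]$. The preimages of $y$ under $f$ are the vertices $x_i=(r_i,p-\delta(r_i))$, with $r_i$ as in (3). Each of $y^-,x_1^+,\dots,x_j^+$ moves the heads to $p$ and reads $a$. Their successors are therefore given, entry by entry, by
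$$(y^-,x_1^+,\dots,x_j^+)\ \longmapsto\ (x_1^-,\dots,x_j^-,y^+).\tag{4}$$
The remaining vertices are the $z^+$ with $f(z)$ undefined, and they have no successor.

Suppose $A_w$ is acyclic, and write $\leadsto$ for reachability in $A'_w$. We claim that $y^-\leadsto y^+$ for all $y$. Use induction on the length of a longest walk of $A_w$ ending at $y$. If $j=0$, then (4) gives $y^-\to y^+$. Otherwise, (4) and the induction hypothesis give
$$y^-\to x_1^-\leadsto x_1^+\to x_2^-\leadsto\cdots\leadsto x_j^+\to y^+.$$
This chain also shows that $x^+\leadsto f(x)^+$ whenever $f(x)$ is defined. Hence every vertex of $A'_w$ reaches a vertex without a successor. Successors are unique, so $A'_w$ is acyclic.

Suppose instead that $A_w$ has a cycle. The set $Y$ of vertices on which all iterates of $f$ are defined is then nonempty. It is closed under images and preimages. By (4), every vertex of $\{y^+,y^-:y\in Y\}$ has a successor in this same finite set. So $A'_w$ has a cycle. ∎

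### 4.3 From automata to observations

**Lemma 5.** *For every automaton $A$ there is an observation $\phi$, isometric if $A$ is reversible, such that $\mathcal L(\phi)=\{w: A_w\text{ is acyclic}\}$.*

*Proof.* Write each $\delta(q)$ as a sum of signed unit vectors $\pm e_i$ in which every index $i$ occurs, padding with $e_i-e_i$ where necessary. Replace $q$ by a chain of states that makes these moves in order, whatever letters it reads. Transitions into $q$ now enter the first state of the chain, and transitions out of $q$ leave the last.

This preserves reversibility and the existence of cycles. We may therefore assume that

- each state $q$ moves just one head $i(q)$, by $\varepsilon(q)=\pm1$;
- every sequence of transitions that returns to its starting state moves every head.

The observation will keep the moving head in front and store the letters under the other heads in its state. Choose distinct closed terms $s_{q,b}$ for $q\in Q$ and $b\in\Sigma^{k-1}$. Given $q$ and $a\in\Sigma^k$, let $i=i(q)$, let $b$ be $a$ with its $i$-th entry deleted, and put
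$$\langle q,a,d\rangle=(s_{q,b}\bullet a_i\bullet d)\bullet(x_i\bullet x_1\bullet\cdots\bullet x_{i-1}\bullet x_{i+1}\bullet\cdots\bullet x_k\bullet y).$$
Define
$$\phi=\sum_{a\in\Sigma^k}\ \sum_{(q,q')\in\rho_a}\ \langle q',a,\varepsilon(q')\rangle\leftharpoonup\langle q,a,-\varepsilon(q)\rangle.\tag{5}$$

Up to renaming, each summand has the form (2). The first bracket of $\langle q,a,d\rangle$ is closed and determines $(q,a)$. So the summands are distinct, and $\phi$ is an observation. If $A$ is reversible, a summand is determined by $(q,a)$ and also by $(q',a)$. The domains are then pairwise disjoint, as are the ranges, and $\phi$ is isometric by Lemma 1.

Let $[q,a,p]$ be the vertex of $G(\phi,w)$ obtained from $\langle q,a,\varepsilon(q)\rangle$ by substituting $t_{p_j}$ for each $x_j$ and $\star$ for $y$. Distinct triples give distinct vertices, and every vertex with an incoming edge has this form.

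Put $i=i(q)$. By (1) and (5), the vertex $[q,a,p]$ has no successor unless $a_i=w_{p_i}$. In that case its outgoing edges are exactly
$$[q,a,p]\to[q',a',p']\qquad\text{for }(q,q')\in\rho_{a'},\tag{6}$$
where $p'=p+\delta(q)$, and $a'$ is $a$ with its $i$-th entry replaced by $w_{p'_i}$.

Thus the vertices whose stored letters are correct, meaning $a=w[p]$, span a copy of $A_w$. Moreover, every cycle of $G(\phi,w)$ lies in this copy. Indeed, an edge (6) makes the stored letter of the moved head correct and changes no other head or stored letter, and along a cycle every head moves.

So $G(\phi,w)$ is acyclic exactly when $A_w$ is. Lemma 2 finishes the proof. ∎

### 4.4 Proof of parts 2 and 3

Section 3 gave the upper bounds coNL and L.

Let $K\in\mathrm{coNL}$. Apply Lemma 3 to a logspace machine accepting the complement of $K$. The resulting graph $A_w$ is acyclic exactly when $w\in K$, so Lemma 5 gives an observation $\phi$ with $\mathcal L(\phi)=K$.

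If $K\in\mathrm L$, take the machine to be deterministic and apply Lemma 4 before Lemma 5. Then $\phi$ is isometric.

Hence isometric observations recognize exactly L, and observations recognize exactly coNL. The Immerman–Szelepcsényi theorem [8, 15], which states that $\mathrm{NL}=\mathrm{coNL}$, completes the proof. ∎

The characterization of coNL did not use that theorem. Given this characterization, part 2 is equivalent to $\mathrm{NL}=\mathrm{coNL}$, so any proof of part 2 must use or reprove that equality. It is also used in [1, 2].
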